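\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{A short proof of McRae's theorem on associativity isomorphisms for affine Lie algebras at non-negative integral level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\theoremstyle{definition}\newtheorem{defi}[rema]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathbf{D}(\mathfrak{g},\ell)}
\newcommand{\Lvac}{L_{\widehat{\mathfrak{g}}}(\ell,0)}
\newcommand{\Llam}{L_{\widehat{\mathfrak{g}}}(\ell,\lambda)}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tp}{\mathrm{top}}
\numberwithin{equation}{section}

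\begin{document}

\maketitle

\begin{abstract}
\noindent Let $\g$ be a finite-dimensional simple Lie algebra and $\ell\in\N$. McRae proved that the Huang--Lepowsky associativity isomorphisms for standard $\ghat$-modules of level $\ell$ are given on top levels by Drinfeld associators, even though the Knizhnik--Zamolodchikov equation may have logarithmic solutions. We give a short proof for all $\g$ and $\ell$. It rests on one observation: after normalization by the Casimir tensor, the exponents of an intertwining operator are eigenvalues of $L(0)-C/2(\ell+h^\vee)$, where $C$ is the Casimir operator. This operator is non-negative and its kernel is the top level. The initial data of a correlation function at its two singular points are therefore ordinary limits, and these can be read off at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite-dimensional simple complex Lie algebra $\g$ and a level $\ell\in\N$. The standard level $\ell$ modules for the affine Lie algebra $\ghat$ are the modules for a vertex operator algebra $\Lvac$ \cite{FZ}, and Huang and Lepowsky \cite{HL} showed that they form a braided tensor category. Taking top levels identifies this category with a category $\D$ of finite-dimensional $\g$-modules, in which the tensor product $U_1\boxtimes U_2$ is an explicit quotient of $U_1\otimes U_2$. The associativity isomorphisms, however, are defined through infinite-dimensional modules, and one would like to describe them in terms of $\g$ alone.

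The model for such a description is Drinfeld's associator \cite{D}, which connects the singular points $0$ and $1$ of the Knizhnik--Zamolodchikov (KZ) equation \cite{KZ}. At integral level the eigenvalues of the residues can differ by integers, so solutions can contain logarithms. McRae \cite{M} defined an associator $\Phi_{KZ}$ in this situation and proved that its adjoint, an automorphism of $U_1\otimes U_2\otimes U_3$, descends to the associativity isomorphism
\[
 U_1\boxtimes(U_2\boxtimes U_3)\longrightarrow (U_1\boxtimes U_2)\boxtimes U_3 .
\]
The purpose of this paper is to give a short proof of that theorem.

Two recent papers treat neighbouring questions. Cui and Liu \cite{CuL} compute the braiding on top levels, leaving the associativity isomorphisms in transported form. Liu and Wang \cite[Theorem A]{LW} identify morphism spaces, at all admissible levels, with spaces of KZ solutions on which associativity becomes analytic continuation. McRae's theorem requires in addition that the initial data of these solutions be identified with top-level maps, and we know of no proof of it other than the original one.

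We now describe the argument. Put $\kappa=\ell+h^\vee$, and let $C$ and $\Omega$ be the Casimir element and Casimir tensor of $\g$. On pairs of top-level vectors, any intertwining operator $\Y$ satisfies
\begin{equation}\label{key}
 \Y(x)\,x^{-\Omega/\kappa}=x^{N}\,\Y(1),\qquad\text{where}\quad N=L(0)-\frac{C}{2\kappa}.
\end{equation}
The operator $N$ is non-negative and its kernel is the top level. So as $x\to0$, the right side of \eqref{key} tends to the top-level part of $\Y$. Applying this to the inner operator of a product, and then to the inner operator of an iterate, gives the two initial data of a correlation function. The theorem follows because $\Phi_{KZ}$ sends one datum to the other.

The plan of comparing these two data is McRae's. The inequality behind $N\geq0$ is classical \cite[Proposition 11.4]{K}, and we prove it using only root strings. Regularized boundary values are a standard way to view Drinfeld's associator, and constant terms are also used, to compute a duality pairing, in \cite{LW}. Our contribution is to organize the proof around \eqref{key}. This removes the affine Weyl group argument of \cite[Section 2.2]{M}, the KZ system for iterates, the reduction from two variables to one, the recursive construction of logarithmic solutions, and the re-expansion of the iterate in powers of $z$. No result of \cite{M} is used. Besides standard facts about modules, intertwining operators and regular singular points, we quote only the theorems of Frenkel--Zhu and Huang--Lepowsky that define the tensor category. These are also the starting point of \cite{M}.

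The paper is arranged as follows. Section 2 treats the operator $N$. Section 3 proves \eqref{key} and recalls the tensor category $\D$. Section 4 derives the KZ equation for a product and defines $\Phi_{KZ}$. Section 5 contains the main theorem.

\section{Standard modules for affine Lie algebras}

In this section we fix notation and establish the one fact about standard modules on which the proof depends.

\subsection{Modules and their top levels}

Let $\mathfrak{h}$ be a Cartan subalgebra of $\g$, with simple roots $\alpha_1,\dots,\alpha_r$, highest root $\theta$, Weyl vector $\rho$ and root vectors $x_\alpha$. Normalize the invariant form by $\langle\theta,\theta\rangle=2$, so that $h^\vee=\langle\rho,\theta\rangle+1$, and put $\kappa=\ell+h^\vee$. For an orthonormal basis $\{\gamma_j\}$ of $\g$, set $C=\sum_j\gamma_j^2$ and $\Omega=\sum_j\gamma_j\otimes\gamma_j$. On the irreducible $\g$-module $L_\lambda$ of highest weight $\lambda$, the element $C$ acts by $\langle\lambda,\lambda+2\rho\rangle$. On a tensor product of finite-dimensional $\g$-modules,
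\begin{equation}\label{casimir}
 C=C\otimes1+1\otimes C+2\Omega .
\end{equation}
In particular, $\Omega$ is diagonalizable with rational eigenvalues.

An $\Lvac$-module $W$ is a finite direct sum of the integrable irreducible highest weight $\ghat$-modules $\Llam$, where $\lambda$ is dominant integral and $\langle\lambda,\theta\rangle\leq\ell$ \cite{FZ}. Write $g(n)$ for the action of $g\otimes t^n$, and let $\g$ act by $g=g(0)$. Since $[L(0),g(n)]=-n\,g(n)$, each conformal weight space is a finite-dimensional $\g$-module.

The \emph{top level} $T(W)$ is the sum of the lowest conformal weight spaces of the irreducible summands; thus $T(\Llam)=L_\lambda$. It has a graded $\g$-stable complement $W^+$, spanned by the vectors $g(-n)w$ with $n>0$. We regard $T(W)^*$ as the space of functionals on $W$ that vanish on $W^+$. For $u\in T(W)$ we have $g(n)u=0$ when $n>0$, and the Sugawara construction gives
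\begin{equation}\label{sugawara}
 L(0)u=\frac{1}{2\kappa}\,Cu,\qquad L(-1)u=\frac1\kappa\sum_j\gamma_j(-1)\gamma_ju .
\end{equation}

\subsection{The operator $N$}

The operator $N=L(0)-C/2\kappa$ on $W$ is diagonalizable, commutes with $\g$, and preserves $W^+$.

\begin{propo}\label{positive}
The eigenvalues of $N$ are non-negative, and $\ker N=T(W)$.
\end{propo}

\begin{proof}
We may take $W=\Llam$, with highest weight vector $v_\lambda$. For a non-zero vector $v$ of conformal weight $d$ and $\mathfrak h$-weight $\mu$, put
\[
 \Delta(v)=2\kappa d-\langle\mu,\mu+2\rho\rangle .
\]
Set $\alpha_0=-\theta$. The Chevalley generators $e_i=x_{\alpha_i}(\delta_{i,0})$ of $\ghat$, for $0\leq i\leq r$, change $(d,\mu)$ to $(d-\delta_{i,0},\mu+\alpha_i)$. The $i$th simple coroot acts on $v$ by the integer $m=2\langle\mu,\alpha_i\rangle/\langle\alpha_i,\alpha_i\rangle+\ell\delta_{i,0}$.

Suppose $e_iv\neq0$. By integrability, $v$ lies in a finite-dimensional module for the $i$th copy of $\mathfrak{sl}_2$. So there is a largest $q\geq1$ with $e_i^qv\neq0$, and $q\geq-m$. Using $\langle\rho,\theta\rangle=h^\vee-1$ when $i=0$, we find
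\begin{align*}
 \Delta(v)-\Delta(e_i^qv)&=2\kappa q\,\delta_{i,0}+2q\langle\mu+\rho,\alpha_i\rangle+q^2\langle\alpha_i,\alpha_i\rangle\\
 &=q(m+q+1)\langle\alpha_i,\alpha_i\rangle>0 .
\end{align*}
Since $W$ is an irreducible highest weight module, finitely many such steps lead from $v$ to a non-zero multiple of $v_\lambda$. Now $\Delta(v_\lambda)=0$ by \eqref{sugawara}, so $\Delta(v)>0$ unless $v\in\C v_\lambda$.

Finally, $W$ is a sum of $\g$-modules generated by homogeneous $\g$-highest weight vectors $v$, and $N$ acts on such a module by $\Delta(v)/2\kappa$.
\end{proof}

\begin{rema}
The inequality $\Delta(v)\geq0$, with its equality case, is an instance of \cite[Proposition 11.4]{K}. It contains the weight restriction proved in \cite[Theorem 2.6]{M}.
\end{rema}

\section{Intertwining operators and the category $\D$}

In this section we find the leading term of an intertwining operator, and then recall the tensor structure on top levels. Throughout, $W_1,W_2,\dots$ are $\Lvac$-modules and $U_i=T(W_i)$. Powers of positive real numbers are taken with the real logarithm.

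\subsection{The leading term of an intertwining operator}

Let $\Y$ be an intertwining operator of type $\binom{W_3}{W_1\,W_2}$ \cite{FHL}. It satisfies $\frac{d}{dx}\Y(w,x)=\Y(L(-1)w,x)$. For $g\in\g$, $w\in W_1$ and $u_i\in U_i$, the Jacobi identity gives
\begin{align}
 [g(n),\Y(u_1,x)]&=x^n\,\Y(gu_1,x),\label{comm}\\
 \Y(g(-1)w,x)u_2&=x^{-1}\Y(w,x)gu_2+\sum_{n\geq0}x^ng(-n-1)\Y(w,x)u_2 .\label{iter}
\end{align}
For homogeneous $w_i\in W_i$, we also have the scaling rule
\begin{equation}\label{scale}
 \Y(w_1,x)w_2=x^{L(0)-\wt w_1-\wt w_2}\,\Y(w_1,1)w_2 ,
\end{equation}
where $\Y(w_1,1)w_2$ lies in the product of the conformal weight spaces of $W_3$.

Define $\Y(x)$ on $U_1\otimes U_2$ by $\Y(x)(u_1\otimes u_2)=\Y(u_1,x)u_2$. By \eqref{comm}, $\Y(1)$ commutes with $\g$. Composing it with the projection onto $U_3$ along $W_3^+$ gives a $\g$-homomorphism
\[
 \Y_\tp:U_1\otimes U_2\to U_3 ,
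\]
which is denoted $o^{\Y}_{-1}$ in \cite{M}. The space $U_1\otimes U_2$ is spanned by simultaneous eigenvectors of $L(0)\otimes1+1\otimes L(0)$ and $\Omega/\kappa$. We say that such a vector has \emph{type} $(d,a)$ if the respective eigenvalues are $d$ and $a$.

\begin{propo}\label{leading}
If $u\in U_1\otimes U_2$ has type $(d,a)$, then
\[
 x^{-a}\,\Y(x)u=\sum_{s\geq0}w_sx^s,
\]
where $w_s\in W_3$ has conformal weight $d+a+s$ and $w_0=\Y_\tp(u)$.
\end{propo}

\begin{proof}
For $s\in\mathbb{Q}$, let $w_s$ be the component of $\Y(1)u$ of conformal weight $d+a+s$. Then $x^{-a}\Y(x)u=\sum_sw_sx^s$ by \eqref{scale}. By \eqref{casimir} and \eqref{sugawara}, $C/2\kappa$ acts by $d+a$ on $u$, and hence on each $w_s$. Thus $Nw_s=sw_s$, which is \eqref{key}. Proposition \ref{positive} now shows that $w_s=0$ for $s<0$, that $w_0\in U_3$, and that $w_s\in W_3^+$ for $s>0$.
\end{proof}

\subsection{The tensor structure on top levels}

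Let $\D$ be the category of finite-dimensional $\g$-modules annihilated by $x_\theta^{\ell+1}$. For objects $U_1$ and $U_2$, let $U_1\boxtimes U_2$ be the quotient of $U_1\otimes U_2$ by the submodule generated by all vectors
\[
 v\otimes x_\theta^{\ell-\langle\lambda,\theta\rangle+1}u ,
\]
where $v\in U_1$ is a highest weight vector of some weight $\lambda$, and $u\in U_2$.

\begin{theo}[\cite{Z}, {\cite[Sections 1.5, 3.1, 3.2]{FZ}}, \cite{Li}]\label{FZ}
The functor $T$ is an equivalence from the category of $\Lvac$-modules to $\D$. The map $\Y\mapsto\Y_\tp$ is a bijection from the intertwining operators of type $\binom{W_3}{W_1\,W_2}$ onto $\mathrm{Hom}_\g(U_1\boxtimes U_2,U_3)$.
\end{theo}

The second assertion is often stated with $U_1\boxtimes U_2$ replaced by the tensor product, over Zhu's algebra, of the bimodule $A(W_1)$ with $U_2$. The two agree: by \cite{FZ}, $A(\Llam)$ is the quotient of $L_\lambda\otimes U(\g)$ by the sub-bimodule generated by $v_\lambda\otimes x_\theta^{\ell-\langle\lambda,\theta\rangle+1}$, and tensoring with $U_2$ is right exact.

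The tensor product $W_1\boxtimes W_2$ is by definition the target of a universal intertwining operator $\Y_{1,2}$. By Theorem \ref{FZ}, we may take $W_1\boxtimes W_2$ to be the module with top level $U_1\boxtimes U_2$, and $(\Y_{1,2})_\tp$ to be the quotient map. We write $\Y_{2,3}$, $\Y_{1,23}$ and $\Y_{12,3}$ for the universal operators into $W_2\boxtimes W_3$, $W_1\boxtimes(W_2\boxtimes W_3)$ and $(W_1\boxtimes W_2)\boxtimes W_3$.

Now consider intertwining operators $\Y_1$, $\Y_2$, $\Y^1$, $\Y^2$ of types $\binom{W_4}{W_1\,M_1}$, $\binom{M_1}{W_2\,W_3}$, $\binom{W_4}{M_2\,W_3}$, $\binom{M_2}{W_1\,W_2}$. For $w_i\in W_i$ and $w'$ in the graded dual of $W_4$, form the product and the iterate
\begin{gather}
 \langle w',\Y_1(w_1,1)\Y_2(w_2,1-z)w_3\rangle,\label{product}\\
 \langle w',\Y^1(\Y^2(w_1,z)w_2,1-z)w_3\rangle,\label{iterate}
\end{gather}
each summed over the conformal weights of the intermediate module. We need the following part of the Huang--Lepowsky construction.

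\begin{theo}[{\cite[Theorem 3.8]{HL}}, \cite{H}; see also {\cite[Section 12.2]{HLZ}}]\label{HL}
The series \eqref{product} converges absolutely for $0<z<1$, and \eqref{iterate} converges absolutely for $0<z<\frac12$. The associativity isomorphism
\[
 \mathcal{A}:W_1\boxtimes(W_2\boxtimes W_3)\to(W_1\boxtimes W_2)\boxtimes W_3
\]
has the property that \eqref{product} and \eqref{iterate} are equal for $0<z<\frac12$ when
\begin{equation}\label{choice}
 \Y_1=\mathcal{A}\circ\Y_{1,23},\qquad \Y_2=\Y_{2,3},\qquad \Y^1=\Y_{12,3},\qquad \Y^2=\Y_{1,2}.
\end{equation}
\end{theo}

Transporting the tensor structure along $T$ makes $\D$ a tensor category, whose associativity isomorphism $\mathcal{A}_{U_1,U_2,U_3}$ is the restriction of $\mathcal{A}$ to top levels.

\section{The Knizhnik--Zamolodchikov equation}

In this section we show that products solve the KZ equation, and we define its associator. Put $U=U_1\otimes U_2\otimes U_3$, and let
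\[
 A=\kappa^{-1}\,\Omega\otimes1,\qquad B=\kappa^{-1}\,1\otimes\Omega
\]
act on $U$. We write the composition of a functional on $U$ with an operator as a product. The KZ equation for a function $\varphi:(0,1)\to U^*$ is
\begin{equation}\label{KZ}
 \varphi'(z)=\varphi(z)\left(\frac Az-\frac B{1-z}\right).
\end{equation}
Its solutions form a space $S$ of dimension $\dim U$. The substitution $z\mapsto1-z$ interchanges $A$ and $B$.

\subsection{Products of intertwining operators}

The following calculation is well known \cite{KZ,HL}.

\begin{propo}\label{solves}
For $u'\in U_4^*$, the function $\varphi$ given by
\[
 \varphi(z)(u_1\otimes u_2\otimes u_3)=\langle u',\Y_1(u_1,1)\Y_2(u_2,1-z)u_3\rangle
\]
lies in $S$.
\end{propo}

\begin{proof}
The function $\psi(y)=\varphi(1-y)$ is a finite sum of powers of $y$ times convergent power series, so it may be differentiated term by term. By the $L(-1)$-derivative property, \eqref{sugawara} and \eqref{iter},
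\[
 \kappa\frac{d}{dy}\Y_2(u_2,y)u_3=\sum_j\Big(y^{-1}\Y_2(\gamma_ju_2,y)\gamma_ju_3+\sum_{n\geq0}y^n\gamma_j(-n-1)\Y_2(\gamma_ju_2,y)u_3\Big).
\]
Since $u'$ vanishes on $W_4^+$, equation \eqref{comm} gives
\[
 \langle u',\Y_1(u_1,1)\gamma_j(-n-1)w\rangle=-\langle u',\Y_1(\gamma_ju_1,1)w\rangle\qquad(w\in M_1,\ n\geq0).
\]
Summing the geometric series yields $\psi'(y)=\psi(y)\big(B/y-A/(1-y)\big)$, which is \eqref{KZ}.
\end{proof}

\subsection{Initial data and the Drinfeld associator}

By the classical theory of regular singular points \cite[Chapter 4]{CL}, each $\varphi\in S$ is a finite sum of terms $z^\sigma(\log z)^kf(z)$ with $f$ holomorphic for $|z|<1$. So it has a unique expansion
\[
 \varphi(z)=\sum_sP_s(\log z)\,z^s
\]
with $U^*$-valued polynomials $P_s$. Define the \emph{initial datum} $c_0(\varphi)\in U^*$ to be the constant term of $\varphi(z)z^{-A}$. That is,
\[
 c_0(\varphi)(u)=P_a(0)(u)\qquad\text{whenever } Au=au .
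\]

\begin{propo}\label{datum}
The map $c_0:S\to U^*$ is an isomorphism. If $\varphi(z)z^{-A}$ has a limit as $z\to0^+$, then this limit is $c_0(\varphi)$.
\end{propo}

\begin{proof}
Let $\varphi\neq0$, and take any $s$ such that $P_s\neq0$ and $P_{s-n}=0$ for all integers $n\geq1$. The coefficient of $z^{s-1}$ in \eqref{KZ} gives $P_s'(t)=P_s(t)(A-s)$. Hence
\[
 P_s(t)(u)=e^{(a-s)t}P_s(0)(u)\qquad\text{whenever } Au=au .
\]
This is non-zero for some eigenvector $u$, and it is a polynomial in $t$, so $a=s$ for that $u$. Thus $c_0(\varphi)(u)\neq0$. So $c_0$ is injective, and it is bijective by dimension.

The same argument shows that every exponent of $\varphi$ differs from an eigenvalue of $A$ by an integer, and so is real. Up to terms tending to $0$, therefore, $\varphi(z)z^{-A}$ is a finite linear combination of functions $z^s(\log z)^k$ with $s\leq0$. Such a combination has a limit as $z\to0^+$ only if it is constant.
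\end{proof}

Let $c_1(\varphi)$ be the constant term of $\varphi(1-y)y^{-B}$ at $y=0$. By symmetry, Proposition \ref{datum} holds for $c_1$ as well.

\begin{defi}
The \emph{Drinfeld associator} is the automorphism $\Phi_{KZ}=c_1\circ c_0^{-1}$ of $U^*$. Its adjoint $\Phi_{KZ}^*$ is the automorphism of $U$ such that $\Phi_{KZ}(F)=F\circ\Phi^*_{KZ}$ for all $F\in U^*$. Both commute with $\g$, since $A$ and $B$ do.
\end{defi}

\begin{rema}
This is the associator of \cite[Section 5.3]{M}, taken with the principal logarithm. There the solution $\varphi_A(F)$ attached to $F\in U^*$ is normalized so that, for each eigenvalue $a$ of $A$, its coefficient of $z^a(\log z)^0$ has the same $a$-eigencomponent as $F$. This says that $c_0(\varphi_A(F))=F$. Likewise $c_1(\varphi_B(F))=F$, and the associator in \cite{M} is defined to be $\varphi_B^{-1}\circ\varphi_A$.
\end{rema}

\section{Identification of the associativity isomorphisms}

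In this section we compute the two initial data of a correlation function and deduce the main theorem. For intertwining operators as in \eqref{product} and \eqref{iterate}, and for $u'\in U_4^*$, define functionals on $U$ by
\[
 F_{Pr}=u'\circ(\Y_1)_\tp\circ\big(1\otimes(\Y_2)_\tp\big),\qquad
 F_{It}=u'\circ\Y^1_\tp\circ\big(\Y^2_\tp\otimes1\big).
\]

\begin{theo}\label{limits}
Suppose that \eqref{product} and \eqref{iterate} are equal for $0<z<\frac12$, and let $\varphi\in S$ be the solution in Proposition \ref{solves}. Then
\[
 \lim_{z\to0^+}\varphi(z)z^{-A}=F_{It},\qquad \lim_{y\to0^+}\varphi(1-y)y^{-B}=F_{Pr}.
\]
Consequently $\Phi_{KZ}(F_{It})=F_{Pr}$.
\end{theo}

\begin{proof}
By linearity we may assume that $u'$ is homogeneous and check each limit on a spanning set of $U$.

Let $u=u_1\otimes u_{23}$, where $u_{23}\in U_2\otimes U_3$ has type $(d,b)$. Proposition \ref{leading}, applied to $\Y_2$, gives
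\[
 y^{-b}\varphi(1-y)(u)=\sum_{s\geq0}\langle u',\Y_1(u_1,1)w_s\rangle\,y^s,\qquad w_0=(\Y_2)_\tp(u_{23}).
\]
The series converges absolutely for $0<y<1$. As $y\to0^+$ it therefore tends to its $s=0$ term, which is $F_{Pr}(u)$.

Next let $u=u_{12}\otimes u_3$, where $u_{12}\in U_1\otimes U_2$ has type $(d,a)$ and $u_3$ is homogeneous. For $0<z<\frac12$ we may compute $\varphi$ from the iterate. Proposition \ref{leading} for $\Y^2$, followed by \eqref{scale} for $\Y^1$, gives
\begin{align*}
 z^{-a}\varphi(z)(u)&=\sum_{s\geq0}\langle u',\Y^1(w_s,1-z)u_3\rangle\,z^s\\
 &=(1-z)^{\wt u'-\wt u_3-d-a}\sum_{s\geq0}\langle u',\Y^1(w_s,1)u_3\rangle\left(\frac z{1-z}\right)^s,
\end{align*}
where now $w_0=\Y^2_\tp(u_{12})$. By absolute convergence, the limit as $z\to0^+$ is again the $s=0$ term, which is $F_{It}(u)$.

Proposition \ref{datum} now shows that $c_0(\varphi)=F_{It}$ and $c_1(\varphi)=F_{Pr}$.
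\end{proof}

Let $p_{1(23)}:U\to U_1\boxtimes(U_2\boxtimes U_3)$ and $p_{(12)3}:U\to(U_1\boxtimes U_2)\boxtimes U_3$ be the quotient maps. We arrive at McRae's theorem \cite[Theorem 6.5]{M}.

\begin{theo}\label{main}
For every finite-dimensional simple $\g$, every $\ell\in\N$, and all objects $U_1$, $U_2$, $U_3$ of $\D$,
\[
 \mathcal{A}_{U_1,U_2,U_3}\circ p_{1(23)}=p_{(12)3}\circ\Phi_{KZ}^* .
\]
In particular, $\Phi^*_{KZ}$ maps $\ker p_{1(23)}$ onto $\ker p_{(12)3}$, and the isomorphism it induces between the two quotients is the associativity isomorphism of $\D$.
\end{theo}

\begin{proof}
Choose modules $W_i$ with top levels $U_i$. By Theorem \ref{HL}, Theorem \ref{limits} applies to the operators \eqref{choice}. The top-level parts of the universal intertwining operators are the quotient maps, so
\[
 F_{It}=u'\circ p_{(12)3},\qquad F_{Pr}=u'\circ\mathcal{A}_{U_1,U_2,U_3}\circ p_{1(23)} .
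\]
Since $F_{Pr}=F_{It}\circ\Phi_{KZ}^*$ for every functional $u'$ on $(U_1\boxtimes U_2)\boxtimes U_3$, the identity follows. The assertion about kernels holds because $\mathcal{A}_{U_1,U_2,U_3}$ and $\Phi^*_{KZ}$ are invertible.
\end{proof}

\begin{rema}
The proof also describes the associativity isomorphism without logarithmic expansions. For each functional $u'$ on $(U_1\boxtimes U_2)\boxtimes U_3$, exactly one solution of \eqref{KZ} satisfies $\varphi(z)z^{-A}\to u'\circ p_{(12)3}$ as $z\to0^+$. For this solution,
\[
 \lim_{z\to1^-}\varphi(z)(1-z)^{-B}=u'\circ\mathcal{A}_{U_1,U_2,U_3}\circ p_{1(23)} .
\]
\end{rema}

\end{document}
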